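\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\vpi}{\varpi}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title[$P=X$ and positivity beyond $t=0$]{Macdonald polynomials as traces of $R$-matrices: $P=X$ and positivity beyond $t=0$}
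\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vpi$ be a minuscule weight of a simple Lie algebra of any type. We show that the two-parameter Macdonald polynomial $P_{m\vpi}(x;q,t)$ is the trace of a product of $R$-matrices on a tensor power of a Kirillov-Reshetikhin (KR) module, with quantum parameter $t^{1/2}$. The identity $P=X$ at $t=0$ is the crystal limit of this formula. We deduce that $P_{m\vpi}(x;q,q^k)$ is a nonnegative combination of irreducible characters for every positive integer $k$ and every real $0<q<1$, and we determine which characters occur. For large $k$ we prove positivity coefficient by coefficient, both for these weights and for all weights in type $A$. In particular, for each partition, Haglund's Schur positivity conjecture holds for all but finitely many $k$.
\end{abstract}

\maketitle

\section{Introduction}

We lift the identity $P=X$ of Lenart, Naito, Sagaki, Schilling and Shimozono \cite{LNSSS} from $t=0$ to arbitrary $t$, for the multiples of a minuscule weight $\vpi$. Let $V$ be the corresponding KR module over the untwisted quantum affine algebra with parameter $t^{1/2}$, and let $R(z)$ be the normalized $R$-matrix on $V\otimes V$. Our first result (Theorem~\ref{thm:trace}) is
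\begin{equation}\label{eq:intro}
P_{m\vpi}(x;q,t)=\Tr_{V^{\otimes m}}\bigl(R_{m-1}(q)\,R_{m-2}(q^2)\cdots R_1(q^{m-1})\,x\bigr).
\end{equation}
As $t\to0$, the module becomes a crystal, and the product of $R$-matrices becomes $q$ raised to the energy. The proof is uniform in types $A$, $B$, $C$, $D$, $E_6$ and $E_7$.

A principal consequence of \cite{LNSSS}, and of the earlier work of Ion \cite{Ion}, is that $P_\lambda(x;q,0)$ is a positive combination of irreducible characters. This fails for general $t$, already for $\mathfrak{sl}_2$. In type $A$, Haglund conjectured that positivity survives on the curves $t=q^k$. More precisely, the Schur coefficients of $J_\mu(x;q,q^k)/(1-q)^{|\mu|}$, where $J_\mu$ is the integral form, should lie in $\BZ_{\ge0}[q]$ for all integers $k\ge1$. Special cases are proved in \cite{Yoo,Bha}; see \cite{BDHT} for a recent account.

Formula \eqref{eq:intro} gives access to this kind of positivity in the other Lie types. When $t=q^k$ and $0<q<1$, the operator in \eqref{eq:intro} is, up to a nilpotent part, a quotient of two positive semidefinite forms. Hence $P_{m\vpi}(x;q,q^k)$ is a nonnegative combination of irreducible characters, and the characters that occur are those of an explicit tensor product of $k$ KR modules (Theorem~\ref{thm:pos}). We also prove the coefficientwise statement for all large $k$, for the weights $m\vpi$ in every type and for every partition in type $A$ (Theorem~\ref{thm:haglund}).

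These results fall short of a two-parameter version of the whole of \cite{LNSSS}. Outside type $A$ they cover only multiples of minuscule weights, so they say nothing about $E_8$, $F_4$ or $G_2$. Haglund's conjecture remains open for small $k$.

Several earlier ideas enter. Traces of intertwiners were connected with Macdonald polynomials of type $A$ by Etingof and Kirillov \cite{EK}. Their Weyl group symmetry was studied in general by Etingof and Varchenko \cite{EV}, and our Lemma~\ref{lem:rank1} is an elementary instance of it. In type $A$, formulas for Macdonald polynomials in terms of $R$-matrices are given in \cite{CGW,GG}, and the limit $q\to1$ of \eqref{eq:intro} is closely related to the matrix model of Killip and Nenciu \cite{KN}. Recognizing Macdonald polynomials from exchange relations goes back to \cite{KT}, and is also the method of \cite{CGW}. For this reason, we claim novelty for Theorems~\ref{thm:trace} and~\ref{thm:pos} only outside type $A$. The positivity of our forms is proved by the argument with which Tadi\'c \cite{Ta} showed that Speh representations are unitary.

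Section~\ref{sec:prelim} collects what we need about Macdonald polynomials and $R$-matrices. The trace formula and its crystal limit are in Section~\ref{sec:trace}. Section~\ref{sec:pos} treats positivity for real $q$, and Section~\ref{sec:large} treats coefficientwise positivity. Three lemmas used along the way are proved in Section~\ref{sec:proofs}.

\section{Macdonald polynomials and $R$-matrices}\label{sec:prelim}

\subsection{Basic notation}
Let $\Fg$ be a complex simple Lie algebra with simple roots $\alpha_i$, $i\in I$, highest root $\theta$, Weyl group $W$, weight lattice $X$ and coroot lattice $Q^\vee$. Put $I_\af=I\sqcup\{0\}$, $\ta_i=\alpha_i$ for $i\in I$, and $\ta_0=-\theta$. We write $\mu_+$ for the dominant element of $W\mu$, and $\chi_\mu$ for the irreducible character of highest weight $\mu$.

Normalize the invariant form so that short roots (all roots, if $\Fg$ is simply-laced) have squared length $2$. Set
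\[
t=v^2,\qquad v_i=v^{(\ta_i,\ta_i)/2},\qquad t_i=v_i^2,\qquad \BK=\BQ(q^{1/2},v^{1/2}).
\]

\subsection{Macdonald polynomials}
Let $\BK[X]$ have basis $x^\mu$, $\mu\in X$. Put $x^{\alpha_0}=qx^{-\theta}$, and for $i\in I_\af$ define
\[
s_ix^\mu=x^\mu\,(x^{\alpha_i})^{-\pair{\ta_i^\vee}{\mu}},\qquad
T_i=t_is_i+(t_i-1)\frac{1-s_i}{1-x^{\alpha_i}}.
\]
These operators satisfy $(T_i-t_i)(T_i+1)=0$. We denote by $E_\mu$ and $P_\lambda=P_\lambda(x;q,t)$ the nonsymmetric and symmetric Macdonald polynomials of the untwisted affine root system with Hecke parameters $t_i$. Thus, in types $B$ and $C$, short roots carry the parameter $t$ and long roots the parameter $t^2$.

\begin{thm}[{\cite[Chapters 4, 5]{Ma2}, \cite{RY}}]\label{thm:mac}\mbox{}
\begin{enumerate}
\item For dominant $\lambda$, the $E_\mu$ with $\mu_+\le\lambda$ form a basis of the span of the $x^\mu$ with $\mu_+\le\lambda$.
\item The $E_\mu$ are joint eigenvectors of commuting operators $Y^\beta$, $\beta\in Q^\vee$, which lie in the algebra generated by the $T_i^{\pm1}$, $i\in I_\af$. Their joint eigenvalues are pairwise distinct.
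\item $P_\lambda$ is the only $W$-invariant element in the span of the $E_\mu$, $\mu\in W\lambda$, whose coefficient of $x^\lambda$ is $1$.
\item We have $P_\lambda(x;q,t)=P_\lambda(x;q^{-1},t^{-1})$. The coefficients of $P_\lambda$ have a common denominator that is a product of a monomial and of factors $1-q^at^b$ with $a\ge1$.
\end{enumerate}
\end{thm}

\subsection{Minuscule modules}
From now on $\vpi$ is a minuscule fundamental weight. Let $U$ be the untwisted quantum affine algebra without degree operator, with generators $e_i,f_i,K_i^{\pm1/2}$, $i\in I_\af$. Let $U_i$ be the subalgebra attached to one node $i$, and $U(\Fg)$ the subalgebra attached to $I$. We use the symmetric coproduct
\[
\Delta(g)=g\otimes K_i^{-1/2}+K_i^{1/2}\otimes g\qquad(g=e_i,f_i).
\]
The KR module $V(z)$ is the space $V$ with basis $u_b$, $b\in W\vpi$, and action
\[
e_iu_b=z^{\delta_{i0}}u_{b+\ta_i},\qquad f_iu_b=z^{-\delta_{i0}}u_{b-\ta_i},\qquad K_iu_b=v_i^{\pair{\ta_i^\vee}{b}}u_b .
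\]
Here $e_iu_b=0$ unless $\pair{\ta_i^\vee}{b}=-1$, and $f_iu_b=0$ unless $\pair{\ta_i^\vee}{b}=1$.

For $\bz=(z_1,\dots,z_m)$, put $V(\bz)=V(z_1)\otimes\cdots\otimes V(z_m)$. We declare the tensors $u_{b_1}\otimes\cdots\otimes u_{b_m}$ orthonormal. By the symmetry of $\Delta$,
\begin{equation}\label{eq:transpose}
\text{the transpose of $e_i$ acting on $V(\bz)$ is $f_i$ acting on $V(z_1^{-1},\dots,z_m^{-1})$.}
\end{equation}
The $U(\Fg)$-module $V\otimes V$ is multiplicity-free. Let $\Pi_\kappa$ be the orthogonal projector onto its component of highest weight $\kappa$.

\begin{thm}[{\cite{Ji,DGZ}}]\label{thm:R}
There is a unique $U$-linear map $R(z_1/z_2):V(z_1,z_2)\to V(z_2,z_1)$, rational in $z_1/z_2$, that fixes $u_\vpi\otimes u_\vpi$. It satisfies the Yang-Baxter equation and $R(z)R(z^{-1})=1$. Moreover,
\[
R(z)=\sum_\kappa\ \prod_{d\in\CD_\kappa}\frac{z-t^d}{1-zt^d}\ \Pi_\kappa
\]
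for certain finite sets $\CD_\kappa$ of positive integers.
\end{thm}

Put $\CD=\bigcup_\kappa\CD_\kappa$, and write $R_j(z)$ for $R(z)$ acting on the tensor factors $j$ and $j+1$. The matrix $R(z)$ is symmetric, and $R(1)=1$. For $0<t<1$ and $0<z\le1$ it is defined and has norm at most $1$. For $0<t<1$ and $z>0$, it is defined and invertible unless $z\in t^{\BZ}\setminus\{1\}$.

\section{The trace formula}\label{sec:trace}

\subsection{Partial traces}
If $A$ is a weight-preserving operator on a finite-dimensional $X$-graded space, let $\Tr(Ax)=\sum_\nu\Tr(A|_\nu)\,x^\nu$. If the space is $V\otimes N$, and $\pr_b$ is the coordinate projection of $V$ onto the line through $u_b$, we set
\[
g_b^A=\Tr\bigl((\pr_b\otimes1)\,A\,x\bigr)\qquad(b\in W\vpi).
\]
Let $\overline{T}_i$ be given by the formula for $T_i$ with $q=1$. It differs from $T_i$ only for $i=0$. The following lemma is proved in Section~\ref{ss:rank1}.

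\begin{lem}\label{lem:rank1}
Let $i\in I_\af$, let $N$ be a tensor product of modules $V(z)$, and let $A$ be a weight-preserving $U_i$-linear endomorphism of $V(1)\otimes N$. Then
\[
\overline{T}_i\,g_b^A=\begin{cases}t_i\,g_b^A&\text{if }\pair{\ta_i^\vee}{b}=0,\\[1mm] g^A_{b-\ta_i}&\text{if }\pair{\ta_i^\vee}{b}=1.\end{cases}
\]
\end{lem}

\subsection{$P=X$ for all $t$}
Fix $m\ge1$, and consider the $U(\Fg)$-linear operator
\[
\Gamma=R_{m-1}(q)\,R_{m-2}(q^2)\cdots R_1(q^{m-1})
\]
on $V^{\otimes m}$. Let $\CM_\mu\subset V^{\otimes m}$ be the space of $U(\Fg)$-highest vectors of weight $\mu$, and write $P_{m\vpi}=\sum_\mu c_\mu(q,t)\chi_\mu$.

\begin{thm}\label{thm:trace}
We have $P_{m\vpi}(x;q,t)=\Tr(\Gamma x)$. Equivalently, $c_\mu(q,t)=\Tr(\Gamma|_{\CM_\mu})$ for every $\mu$.
\end{thm}

\begin{proof}
Put $N=V(q,\dots,q^{m-1})$ and $N'=V(q^2,\dots,q^m)$. The operator $\Gamma$ carries the first tensor factor past all the others, so it is a $U$-linear map
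\[
\Gamma:V(q^m)\otimes N\longrightarrow V(q)\otimes N'.
\]
Let $g_b=g_b^\Gamma$, and let $M\subset\BK[X]$ be the span of the $g_b$.

We first show that $M$ is stable under every $T_i$. By the quadratic relation, it suffices to check that $T_ig_b\in M$ when $\pair{\ta_i^\vee}{b}\ge0$. For $i\in I$ this is Lemma~\ref{lem:rank1}, because the action of $U_i$ does not involve the spectral parameters.

For $i=0$, put $h=\ta_0^\vee$, and let $z^{h/2}$ multiply vectors of weight $\nu$ by $z^{\pair{h}{\nu}/2}$. The maps $z^{h/2}:V(1)\to V(z)$ and $q^{h/2}:N\to N'$ are $U_0$-linear. Hence
\[
A=(q^{h/2}\otimes q^{h/2})^{-1}\,\Gamma\,(q^{mh/2}\otimes1)
\]
is a $U_0$-linear endomorphism of $V(1)\otimes N$. If $\tau$ is the automorphism $x^\nu\mapsto q^{\pair{h}{\nu}/2}x^\nu$, then
\[
g_b=q^{-m\pair{h}{b}/2}\,\tau(g_b^A),\qquad \tau\,\overline{T}_0\,\tau^{-1}=T_0 .
\]
Lemma~\ref{lem:rank1} now gives $T_0g_b=t_0g_b$ if $\pair{h}{b}=0$, and $T_0g_b=q^{-m}g_{b+\theta}$ if $\pair{h}{b}=1$.

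Thus $M$ is stable under the $Y^\beta$. By Theorem~\ref{thm:mac}\,(2), it is spanned by some of the $E_\mu$, and by Theorem~\ref{thm:mac}\,(1) these satisfy $\mu_+\le m\vpi$.

The weight space of weight $mb'$ in $V^{\otimes m}$ is spanned by $u_{b'}^{\otimes m}$, which is fixed by $\Gamma$. So the coefficient of $x^{mb'}$ in $g_b$ is $\delta_{bb'}$. Consequently, an element of $M$ is determined by its coefficients at the $x^{mb'}$, $b'\in W\vpi$. These coefficients vanish for $E_\mu$ when $\mu_+<m\vpi$, so $M$ lies in the span of the $E_\mu$ with $\mu\in W(m\vpi)$.

Finally, $\Tr(\Gamma x)=\sum_bg_b$ lies in $M$. It is $W$-invariant because $\Gamma$ commutes with $U(\Fg)$, and its coefficient of $x^{m\vpi}$ is $1$. Theorem~\ref{thm:mac}\,(3) completes the proof.
\end{proof}

\begin{ex}
For $m=2$, the coefficients $c_\mu$ are the eigenvalues of $R(q)$. Put $\rho_d=(q-t^d)/(1-qt^d)$. In type $E_7$ we have $\CD=\{1,5,9\}$ and, naming characters by their dimensions,
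\[
P_{2\vpi}=\chi_{1463}+\rho_1\,\chi_{1539}+\rho_1\rho_5\,\chi_{133}+\rho_1\rho_5\rho_9 .
\]
\end{ex}

\subsection{The crystal limit}
Let $B=W\vpi$ be the crystal of $V$. For $b\otimes b'$ in the classical component of $B\otimes B$ of highest weight $\kappa$, put $H(b\otimes b')=|\CD_\kappa|$. Up to sign, this is the local energy function of \cite{KMN}.

\begin{cor}\label{cor:crystal}
Each $c_\mu(q,t)$ is regular at $t=0$, we have $c_\mu(q,0)\in\BZ_{\ge0}[q]$, and
\[
P_{m\vpi}(x;q,0)=\sum_{b_1,\dots,b_m\in B}q^{\sum_j(m-j)H(b_j\otimes b_{j+1})}\,x^{b_1+\cdots+b_m}.
\]
\end{cor}

\begin{proof}
The vectors $u_b\otimes u_{b'}$ give a crystal basis of $V\otimes V$. Hence, as $v\to0$, the projector $\Pi_\kappa$ tends to the coordinate projection onto the component of $B\otimes B$ of highest weight $\kappa$. By Theorem~\ref{thm:R}, $R(z)$ tends to the diagonal matrix $z^H$, and the formula follows from Theorem~\ref{thm:trace}. The exponent of $q$ is constant on the classical components of $B^{\otimes m}$, which gives the positivity.
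\end{proof}

This is the identity $P=X$ of \cite{LNSSS} for the weight $m\vpi$.

\section{Positivity at $t=q^k$}\label{sec:pos}

In this section $q$ and $t$ are real numbers in the interval $(0,1)$, and $v=\sqrt t$.

\subsection{Simple modules and their forms}
Let $\bz$ be a finite multiset of positive numbers, listed as $z_1\le\cdots\le z_m$. Composing $R$-matrices along a reduced word for the longest permutation, we get a $U$-linear map
\[
A(\bz):V(z_1,\dots,z_m)\longrightarrow V(z_m,\dots,z_1).
\]
Its factors are of the form $R_j(z_a/z_b)$ with $a<b$. So it is well defined, independent of the word, and continuous in $\bz$. Let $L(\bz)$ be its image, and let $u\in L(\bz)$ be the vector $u_\vpi^{\otimes m}$. For the string
\[
\sigma_s=\{t^{(s-1)/2},t^{(s-3)/2},\dots,t^{-(s-1)/2}\},
\]
the module $W_s=L(\sigma_s)$ is the KR module of highest weight $s\vpi$; in particular $W_0$ is trivial. We use the following standard facts.

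\begin{thm}[{\cite{Ch,Kas,He}}]\label{thm:simple}\mbox{}
\begin{enumerate}
\item $L(\bz)$ is simple, and its Drinfeld polynomial is the product of those of the $V(z_j)$. In particular, the vector $u\otimes u\in L(\bz')\otimes L(\bz'')$ generates a submodule with simple quotient $L(\bz'\sqcup\bz'')$.
\item $L(\bz')\otimes L(\bz'')$ is simple if $z'/z''\notin t^{\BZ}$ for all $z'\in\bz'$ and $z''\in\bz''$.
\item $W_s\otimes W_s$ and $W_{s+1}\otimes W_{s-1}$ are simple for $s\ge1$.
\end{enumerate}
\end{thm}

We call $\bz$ \emph{balanced} if it is invariant under $z\mapsto z^{-1}$. In this case $A(\bz)$ is a symmetric matrix, because its transpose is the product of $R$-matrices along the reversed reduced word. The following lemma is proved in Section~\ref{ss:psd}.

\begin{lem}\label{lem:psd}
Let $k$ be a positive integer, and let $t=q^k$. For every $j\ge1$, the matrix
\[
A_j=A\bigl(q^{(j-1)/2},q^{(j-3)/2},\dots,q^{-(j-1)/2}\bigr)
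\]
is positive semidefinite.
\end{lem}

\subsection{The spectrum of $\Gamma$}

\begin{thm}\label{thm:pos}
Let $0<q<1$ and $t=q^k$, and assume one of the following.
\begin{enumerate}
\item The number $k$ is a positive integer. In this case, let $N_\mu$ be the multiplicity of $\chi_\mu$ in $W_{m_1}\otimes\cdots\otimes W_{m_k}$, where $m_a=\lfloor(m+a-1)/k\rfloor$.
\item The number $k$ is real and $k>m-1$. In this case, let $N_\mu$ be the multiplicity of $\chi_\mu$ in $V^{\otimes m}$.
\end{enumerate}
Then $\Gamma$ has exactly $N_\mu$ nonzero eigenvalues on $\CM_\mu$, counted with multiplicity, and they lie in $(0,1]$. In particular,
\[
0\le c_\mu(q,q^k)\le N_\mu,\qquad\text{and}\qquad c_\mu(q,q^k)>0\iff N_\mu>0 .
\]
\end{thm}

\begin{proof}
We may assume that $m\ge2$. Let $A_j$ act on the last $j$ factors of $V^{\otimes m}$. We claim that $A_{m-1}$ and $A_m$ are positive semidefinite, and that $A_m$ has rank $N_\mu$ on $\CM_\mu$.

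In case (1), the first assertion is Lemma~\ref{lem:psd}. Sorting the parameters of $A_m$ into classes modulo $t^\BZ$ gives scalar multiples of the strings $\sigma_{m_1},\dots,\sigma_{m_k}$. By Theorem~\ref{thm:simple}\,(1), (2), the image of $A_m$ is isomorphic to $W_{m_1}\otimes\cdots\otimes W_{m_k}$ as a $U(\Fg)$-module, which gives the rank.

In case (2), increase $q$ to $1$ while keeping $t$ fixed. All $R$-matrices involved have arguments in $(t,1]$, so they remain invertible. The symmetric matrices $A_{m-1}$ and $A_m$ are thereby deformed to the identity through invertible symmetric matrices, and so they are positive definite. This proves the claim.

A standard choice of reduced word gives
\[
A_{j+1}=R_{m-1}(q)\cdots R_{m-j}(q^j)\,A_j\qquad(1\le j<m).
\]
The remaining factors $R_{m-j-1}(q^{j+1}),\dots,R_1(q^{m-1})$ of $\Gamma$ commute with $A_j$. Therefore
\[
\Gamma(\im A_j)\subset\im A_{j+1},\qquad \Gamma A_{m-1}=A_m .
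\]
Put $\mathcal L=\im A_{m-1}$. Transposing the last equality shows that $\im A_m\subset\mathcal L$, so $\mathcal L$ is stable under $\Gamma$. Since $A_1=1$, the operator $\Gamma^{m-1}$ maps $V^{\otimes m}$ into $\mathcal L$. Hence $\Gamma$ is nilpotent on $V^{\otimes m}/\mathcal L$.

On $\mathcal L$, the matrix $A_{m-1}$ restricts to a positive definite operator $a$, and $A_m$ restricts to a positive semidefinite operator $a'$. Moreover, $\Gamma|_{\mathcal L}=a'a^{-1}$ is conjugate to $a^{-1/2}a'a^{-1/2}$.

All these operators commute with $U(\Fg)$, so the argument applies on each $\CM_\mu$. The nonzero eigenvalues of $\Gamma$ there are thus positive, and their number is the rank of $A_m$ on $\CM_\mu$. They are at most $1$ because each factor of $\Gamma$ has norm at most $1$. The last assertion follows from Theorem~\ref{thm:trace}.
\end{proof}

Letting $q\to1$, we obtain the following.

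\begin{cor}
For $k$ as in Theorem~{\rm\ref{thm:pos}}, the Heckman-Opdam Jacobi polynomial of weight $m\vpi$ with multiplicities $k_\alpha=k(\alpha,\alpha)/2$ is a nonnegative combination of irreducible characters. That is, it is a positive definite class function on the simply connected compact group of $\Fg$.
\end{cor}

\begin{remark}
The restriction on $k$ cannot be dropped. Let $\vpi=\vpi_1$ for $\mathfrak{sl}_n$ with $n\ge m$. Up to a positive factor, the coefficient of $s_\lambda$ in $P_{(m)}$ is $\prod_{(i,j)\in\lambda}(1-q^{k+j-i})$. If $0<k<m-1$ is not an integer, this is negative for the hook with $\lceil k\rceil+1$ rows.
\end{remark}

\section{Coefficientwise positivity for large $k$}\label{sec:large}

For a partition $\mu$, let $J_\mu=\prod_{s\in\mu}(1-q^{a(s)}t^{l(s)+1})\,P_\mu$ be the usual integral form in type $A$. For a minuscule weight in any type, we set
\[
J_{m\vpi}=\prod_{j=1}^{m-1}\prod_{d\in\CD}(1-q^jt^d)\ P_{m\vpi}.
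\]

\begin{thm}\label{thm:haglund}\mbox{}
\begin{enumerate}
\item For every partition $\mu$ and all sufficiently large integers $k$, the Schur coefficients of $J_\mu(x;q,q^k)/(1-q)^{|\mu|}$ are polynomials in $q$ with nonnegative coefficients.
\item For every $m\ge1$ and all sufficiently large integers $k$, the coefficients of the irreducible characters in $J_{m\vpi}(x;q,q^k)/(1-q)^{(m-1)|\CD|}$ are polynomials in $q$ with nonnegative coefficients.
\end{enumerate}
\end{thm}

We combine positivity at $t=0$ with the behavior at $q=1$ by means of the next lemma, which is proved in Section~\ref{ss:coef}.

\begin{lem}\label{lem:coef}
Let $n\ge2$, let $b_1,\dots,b_n$ be positive integers with sum $D$, and let $e\ge0$ be an integer. Suppose that $f\in\BQ[q,t]$ satisfies the following conditions:
\begin{enumerate}
\item[(a)] $f$ lies in the ideal $(1-q,1-t)^n$;
\item[(b)] $f(1,t)=K\prod_{s=1}^n(1-t^{b_s})$ with $K>0$;
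\item[(c)] $f(q,0)$ has nonnegative coefficients;
\item[(d)] $f(q,t)=(-1)^nq^et^Df(q^{-1},t^{-1})$.
\end{enumerate}
Then, for all large $k$, the polynomial $f(q,q^k)/(1-q)^n$ has nonnegative coefficients.
\end{lem}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:haglund}}]
Let $f$ be one of the finitely many nonzero character coefficients of $J_\mu$, respectively $J_{m\vpi}$. Let $n$ be the number of factors in the product defining $J$. If $n\le1$, then $f$ is one of $1$, $1-t$, $1-qt$, $q-t$, and the assertion is clear. Otherwise we apply Lemma~\ref{lem:coef}. In both parts, (d) follows from Theorem~\ref{thm:mac}\,(4).

(1) The formula of \cite[Section 8]{HHL} writes each monomial coefficient of $J_\mu$ as a sum of terms, each of which is a monomial in $q,t$ times $n$ factors $1-q^at^b$. This gives (a). We have $P_\mu(x;1,t)=e_{\mu'}$ by \cite[VI.4]{Ma1}, which gives (b) with $K$ the Kostka number $K_{\lambda'\mu'}$, where $f$ is the coefficient of $s_\lambda$. Here $K>0$, since $f\ne0$ forces $\lambda\le\mu$. Condition (c) is the Schur positivity of $P_\mu(x;q,0)$; see \cite{Ion,LNSSS}.

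(2) By Theorems~\ref{thm:R} and~\ref{thm:trace}, $f$ is a linear combination of products of $n$ factors, each of the form $q^j-t^d$ or $1-q^jt^d$. The coefficients of this combination are polynomials in the entries of the $\Pi_\kappa$. Those entries are rational functions of $v$, bounded for real $v>0$, and hence regular at $v=0$ and at $v=1$.

So $f$ has no poles except along lines $t=\mathrm{const}\ne0$. Theorem~\ref{thm:mac}\,(4) excludes such poles, and therefore $f\in\BQ[q,t]$. The same expression shows that $f$ vanishes to order $n$ at $(1,1)$, which is (a).

At $q=1$ we have $\Gamma=1$, which gives (b) with $K=\dim\CM_\mu$, where $f$ is the coefficient of $\chi_\mu$. Here $K>0$ because $f\ne0$. Condition (c) is Corollary~\ref{cor:crystal}.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:rank1}, \ref{lem:psd} and \ref{lem:coef}}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:rank1}}\label{ss:rank1}
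We drop the index $i$ from $v_i$, $t_i$ and $\overline T_i$. Let $s$ be the reflection in $\ta_i$, and write $y^2=x^{\ta_i}$, so that
\[
\overline T=ts+(t-1)\frac{1-s}{1-y^2}.
\]
Decompose $N$ into simple $X$-graded $U_i$-modules. The space $V$ is a sum of $U_i$-modules of dimension $1$ or $2$, each spanned by vectors $u_b$. A trace sees only the diagonal blocks of $A$, and these are again $U_i$-linear. So we may assume that $N$ is simple, of dimension $p$ say, and replace $V$ by one of its summands.

If this summand has dimension $1$, then $A$ is a scalar. Hence $g_b^A$ is $s$-invariant, and $\overline Tg_b^A=tg_b^A$.

Suppose that the summand is $\mathbb V=\langle u_+,u_-\rangle$, and write $g_\pm$ for the two partial traces. We discard from $g_\pm$ a common $s$-invariant monomial factor, which commutes with $\overline T$. The $U_i$-linear endomorphisms of $\mathbb V\otimes N$ are spanned by the identity and the projector $\Pi$ onto the summand of dimension $p+1$. Put $\chi_{(p)}=\sum_{j=0}^py^{p-2j}$.

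For the identity, $g_\pm=y^{\pm1}\chi_{(p-1)}$. Since $\overline Ty=y^{-1}$, we get $\overline Tg_+=g_-$.

For $\Pi$, realize $N$ as the top summand of $\mathbb V^{\otimes(p-1)}$. The image of $\Pi$ is then the top summand of $\mathbb V^{\otimes p}$. Its weight space of weight $p-2j$ is spanned by $\sum_\epsilon v^{\mathrm{inv}(\epsilon)}u_\epsilon$. Here $\epsilon$ runs over the sign sequences with $j$ minus signs, and $\mathrm{inv}(\epsilon)$ counts the pairs in which a plus precedes a minus. The squared norm of this vector is the $t$-binomial coefficient $\binom pj_t$, and the sequences beginning with a plus contribute $t^j\binom{p-1}{j}_t$ to it. Therefore
\[
g_+=\sum_{j=0}^p\frac{t^j-t^p}{1-t^p}\,y^{p-2j},\qquad g_++g_-=\chi_{(p)} .
\]
We have $(1+\overline T)g=\partial\bigl((1-ty^{-2})g\bigr)$, where $\partial=(1+s)\circ(1-y^{-2})^{-1}$ is the Demazure operator. Hence
\[
(1+\overline T)\sum_{j=0}^pt^jy^{p-2j}=\partial\bigl(y^p-t^{p+1}y^{-p-2}\bigr)=(1+t^{p+1})\chi_{(p)} .
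\]
Also, $(1+\overline T)\chi_{(p)}=(1+t)\chi_{(p)}$. It follows that
\[
(1+\overline T)g_+=\frac{1+t^{p+1}-t^p(1+t)}{1-t^p}\,\chi_{(p)}=g_++g_- ,
\]
that is, $\overline Tg_+=g_-$. \qed

\subsection{Proof of Lemma~\ref{lem:psd}}\label{ss:psd}
Call a symmetric bilinear form on a $U$-module \emph{invariant} if $e_i$ and $f_i$ are adjoint to each other and the $K_i^{1/2}$ are self-adjoint. A tensor product of invariant forms is invariant, by the symmetry of $\Delta$.

Let $\bz$ be balanced. By \eqref{eq:transpose}, the matrix $A(\bz)$ defines an invariant form on $V(\bz)$. It descends to $V(\bz)/\ker A(\bz)\cong L(\bz)$, and $(u,u)=1$. Since $L(\bz)$ is simple, this is its only invariant form with $(u,u)=1$. We call $\bz$ \emph{positive} if this form is positive definite, or equivalently if $A(\bz)$ is positive semidefinite.

\smallskip
\emph{Step 1. If $\bz'$ and $\bz''$ are positive, then so is $\bz'\sqcup\bz''$.} The module $L(\bz')\otimes L(\bz'')$ has a positive definite invariant form, so it is completely reducible. Its highest weight space is spanned by $u\otimes u$, which therefore generates a simple submodule. This submodule is $L(\bz'\sqcup\bz'')$ by Theorem~\ref{thm:simple}\,(1).

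\smallskip
\emph{Step 2. If $\sigma_s$ is positive, then so is $\bz_y=y\sigma_s\sqcup y^{-1}\sigma_s$ for $t^{1/2}\le y\le1$.} For $t^{1/2}<y\le1$, the module $L(y\sigma_s)\otimes L(y^{-1}\sigma_s)$ is simple by Theorem~\ref{thm:simple}\,(2), (3). So the symmetric matrix $A(\bz_y)$, which is continuous in $y$, has constant rank on this interval, and hence constant signature. It is positive semidefinite at $y=1$ by Step~1. The case $y=t^{1/2}$ follows by continuity.

\smallskip
\emph{Step 3. Every $\sigma_s$ is positive.} This is clear for $s\le1$. Assume that $\sigma_s$ is positive. By Step~2, so is $\bz_{t^{1/2}}=\sigma_{s+1}\sqcup\sigma_{s-1}$. By Theorem~\ref{thm:simple}\,(1), (3), the corresponding simple module is $W_{s+1}\otimes W_{s-1}$, and by uniqueness its form is the tensor product of the forms on the two factors. Restricting it to $W_{s+1}\otimes u$ shows that $\sigma_{s+1}$ is positive.

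\smallskip
\emph{Step 4.} The parameters of $A_j$ are $t^{(j+1-2a)/2k}$, for $1\le a\le j$. Group them by the residue of $a$ modulo $k$. A nonempty group with smallest index $a$ and largest index $a'$ is a string $t^c\sigma_s$, where $c=(j+1-a-a')/2k$. Since $1\le a\le k$ and $j-k<a'\le j$, we have $|c|<1/2$.

The map $z\mapsto z^{-1}$ permutes the groups. It fixes those with $c=0$, and it pairs off the others into multisets $\bz_y$ with $t^{1/2}<y<1$. The lemma now follows from Steps~1--3. \qed

\subsection{Proof of Lemma~\ref{lem:coef}}\label{ss:coef}
Put $g_k=f(q,q^k)/(1-q)^n$, which is a polynomial by (a). By (d), it is palindromic with center $(kD-n+e)/2$. So it suffices to consider its coefficient of $q^r$ for $r\le(kD-n+e)/2$.

If $r<k$, this coefficient agrees with that of the power series $f(q,0)/(1-q)^n$. It is nonnegative by (c).

For the remaining $r$, write $f=\sum_i(1-q)^iG_i(t)$. By (a), $G_i$ is divisible by $(1-t)^{n-i}$ for $i<n$. With $[k]=(1-q^k)/(1-q)$, condition (b) gives
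\[
g_k=K\prod_{s=1}^n[kb_s]+\sum_{i\ge1}(1-q)^{i-n}G_i(q^k).
\]
For $1\le i<n$, the $i$-th summand is $[k]^{n-i}$ times a fixed polynomial in $q^k$, so its coefficients are $O(k^{n-i-1})$. For $i\ge n$ they are $O(1)$. Hence all coefficients of the sum over $i\ge1$ are $O(k^{n-2})$.

The product $\prod_s[kb_s]$ is palindromic and unimodal of degree $kD-n$. Its coefficient in degree $r_0=\lfloor k/2\rfloor$ is $\binom{r_0+n-1}{n-1}$. For large $k$, every $r$ with $k\le r\le(kD-n+e)/2$ lies between $r_0$ and $kD-n-r_0$. So the coefficient of $q^r$ in $g_k$ is at least
\[
K\binom{r_0+n-1}{n-1}-O(k^{n-2}),
\]
which is positive for large $k$. \qed

\end{document}
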